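\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Lm}{L^r_p(w,\rn)}
\newcommand{\Lc}{\overset{\circ}{L}{}^r_p(w,\rn)}
\newcommand{\Hm}{H^{\varrho}L_{p'}(w,\rn)}
\newcommand{\norm}[2]{\|#1\,|\,#2\|}

\begin{document}

\title[Operators in weighted Morrey spaces via explicit weights]{Operators in Muckenhoupt weighted Morrey spaces via an explicit family of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B35, 46E30; Secondary 42B25}
\keywords{Morrey spaces, predual Morrey spaces, Muckenhoupt weights, extrapolation}

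\begin{abstract}
Rosenthal and Schmeisser proved that a linear operator which is bounded in $L_{p_0,w}$ for all $w\in A_{p_0}$ extends to the Muckenhoupt weighted Morrey spaces and to the closure of the test functions in them, and that its dual operator acts in their preduals. We give a short proof of the complete theorem. The Morrey norm is written as a supremum of Lebesgue norms with explicit weights whose $A_p$ constants are uniformly bounded. This step uses nothing beyond the definition of $A_p$.
\end{abstract}

\maketitle

\section{Introduction}

By the extrapolation theorem of Rubio de Francia \cite{Rub84}, an estimate
\begin{equation}\label{i1}
 \norm{Tf}{L_{p_0,w}(\rn)}\le c\,\norm{f}{L_{p_0,w}(\rn)}
\end{equation}
for one exponent $p_0$ and all weights $w\in A_{p_0}$ carries over to all $1<p<\infty$ and all $w\in A_p$. Rosenthal and Schmeisser \cite[Theorem 6.1]{RS16} showed that it also reaches the weighted Morrey spaces $\Lm$ of Komori and Shirai \cite{KS09}. Here $w\in A_p$, $-\frac np<r<0$, and
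\[
 \norm{f}{\Lm}^p\cong\sup_Q\, w(Q)^{-\kappa}\int_Q|f|^pw,\qquad \kappa=1+\frac{rp}{n}\in(0,1),
\]
where $Q$ runs through all cubes. For linear $T$ they deduced from \eqref{i1} that, after suitable extension,
\begin{equation}\label{i2}
\begin{gathered}
 T:\Lc\hra\Lc,\qquad T:\Lm\hra\Lm,\\
 T':\Hm\hra\Hm .
\end{gathered}
\end{equation}
The space $\Lc$ is the closure of the test functions in $\Lm$, and $\Hm$ is its dual, described by atomic decompositions. The first assertion also holds for sublinear operators.

The purpose of this note is a simpler proof of this theorem. For a cube $Q$ and $x\in\rn$ let $Q_x$ be the smallest cube concentric with $Q$ which contains $Q$ and $x$, and put
\[
 v_Q(x)=\Big(\frac{w(Q)}{w(Q_x)}\Big)^{\theta},\qquad\text{where }\kappa<\theta<1 .
\]
The level sets of $v_Q$ are cubes whose $w$-measure is known exactly. Integrating over these level sets we shall find that
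\begin{equation}\label{i3}
 \norm{f}{\Lm}^p\cong\sup_Q\,w(Q)^{-\kappa}\int_{\rn}|f|^p\,v_Qw
 \qquad\text{and}\qquad \sup_Q\,[v_Qw]_{A_p}<\infty .
\end{equation}
Thus the Morrey estimate for $T$ is just its $L_p$ estimate for the weights $v_Qw$.

Let us compare this with the earlier proofs. In \cite{RS16} the Morrey space is identified as the dual of $\Hm$. The latter is shown to be a lattice in which the maximal operator is bounded. The exponent is then lowered by the openness of $A_p$, the Rubio de Francia algorithm is run in the predual, and $T$ is defined on $\Lm$ as a bidual operator. The simplest proof of the Morrey estimate known to us is due to Duoandikoetxea and Rosenthal \cite{DR18}; their method, developed further in \cite{DR20,DR21}, also covers endpoints and other scales of spaces. They lower the exponent as well, dualize a Lebesgue norm on $Q$ by a function $h$, and use the $A_1$ weights $M(h^sw^s\chi_Q)^{1/s}$. To control these weights they need the openness of $A_p$ twice, the Coifman--Rochberg theorem, the weighted maximal theorem, and a summation over annuli based on the reverse H\"older inequality. None of these tools enters the proof of \eqref{i3}. The exponent is not changed, no auxiliary function appears, and the only property of $w$ used besides the $A_p$ inequality is doubling. Like both earlier proofs, we quote the classical extrapolation theorem in Lebesgue spaces. Everything concerning Morrey spaces is proved here.

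Several ideas are borrowed. For $w=1$ the function $v_Q$ is comparable to $(M\chi_Q)^\theta$. The use of this weight in Morrey spaces goes back to Chiarenza and Frasca \cite{CF87}; see \cite{AM97} for spaces of homogeneous type. Inequality \eqref{A1w} below is an elementary case of the Coifman--Rochberg theorem \cite{CR80} for the measure $w\di x$, and product rules for Muckenhoupt weights like the one we derive from it are familiar, cf.\ \cite{CMP05}. Our point is that the device of Chiarenza and Frasca, when applied to the measure $w\di x$, stays within $A_p$. Defining $T$ on a Morrey space by restriction from a weighted Lebesgue space is an idea of \cite{DR18}. The duality argument in Section \ref{S4} is a shortened form of the one in \cite{RT15} and \cite[Section 4]{RS16}.

Section \ref{S2} fixes the notation and Section \ref{S3} proves \eqref{i3}. Section \ref{S4} identifies the dual of $\Lc$, which is needed only for the last assertion in \eqref{i2}. The main result is Theorem \ref{main} in Section \ref{S5}. In a supplement to it we show that no assumption on the way the constant in \eqref{i1} depends on $w$ is necessary.

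\section{Notation, Morrey spaces and preliminaries}\label{S2}

We follow the notation of \cite{RS16}. Thus $D(\rn)$ and $S(\rn)$ are the spaces of test functions and of Schwartz functions, and $T:X\hra Y$ means that $\norm{Tf}{Y}\le c\norm{f}{X}$ for all $f\in X$. Cubes are closed and have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\lambda Q$ is the concentric cube of side length $\lambda\ell(Q)$. We write
\[
 \cQ=\big\{2^{-J}(M+[-1,1]^n):\ J\in\mathbb{Z},\ M\in\mathbb{Z}^n\big\}.
\]
Every cube $R$ lies in some $Q\in\cQ$ with $\ell(Q)\le4\ell(R)$: take $\ell(R)\le2^{-J}<2\ell(R)$ and let $2^{-J}M$ be nearest to the centre of $R$.

A weight $w$ is a locally integrable function which is positive almost everywhere. We put $w(E)=\int_Ew$ and $\norm{f}{L_{p,w}(E)}=(\int_E|f|^pw)^{1/p}$. For every weight and $1<p<\infty$, $D(\rn)$ is dense in $L_{p,w}(\rn)$. The class $A_p$ consists of the weights with
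\[
 [w]_{A_p}=\sup_Q\,|Q|^{-p}\,w(Q)\,w^{1-p'}(Q)^{p-1}<\infty,\qquad \frac1p+\frac1{p'}=1 .
\]
By H\"older's inequality $[w]_{A_p}\ge1$, and $A_p\subset A_u$ for $u>p$. For cubes $R\subset Q$ it also gives $|R|^p\le w(R)\,w^{1-p'}(Q)^{p-1}$. Hence $w\in A_p$ has the doubling property
\begin{equation}\label{DC}
 w(Q)\le b\,w(R)\quad\text{if }R\subset Q\text{ and }\ell(Q)\le4\ell(R),\qquad b=4^{np}[w]_{A_p}.
\end{equation}
In particular $w([-t,t]^n)$ grows at most polynomially in $t$. Moreover $w(\rn)=\infty$, since otherwise $w([-3t,3t]^n)\le b\,w([t,3t]^n)$ would tend to $0$ as $t\to\infty$.

Throughout the paper
\begin{equation}\label{par}
 1<p<\infty,\quad -\frac np<r<0,\quad w\in A_p,\quad \kappa=1+\frac{rp}n,\quad \varrho=-n-r .
\end{equation}
Thus $0<\kappa<1$, the parameter $\varrho$ ranges over $(-n,-\frac n{p'})$, and $\frac\kappa p=\frac1p+\frac rn=-(\frac1{p'}+\frac\varrho n)$.

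\begin{Def}\label{D1}
(i) $\Lm$ is the Banach space of measurable functions $f$ with
\[
 \norm{f}{\Lm}=\sup_{Q\in\cQ}w(Q)^{-\kappa/p}\norm{f}{L_{p,w}(Q)}<\infty,
\]
and $\Lc$ is the closure of $D(\rn)$ in it.

(ii) $\Hm$ consists of all sums $h=\sum_{Q\in\cQ}h_Q$, convergent in $S'(\rn)$, where $h_Q$ vanishes outside $Q$ and
\begin{equation}\label{atoms}
 \sum_{Q\in\cQ}w(Q)^{\kappa/p}\norm{h_Q}{L_{p',w^{1-p'}}(Q)}<\infty .
\end{equation}
The norm of $h$ is the infimum of \eqref{atoms} over all such representations.
\end{Def}

\begin{Rem}
We record three immediate consequences. First, by \eqref{DC},
\begin{equation}\label{all}
 \int_R|f|^pw\le b\,w(R)^\kappa\norm{f}{\Lm}^p\qquad\text{for every cube }R.
\end{equation}
Secondly, let $u=-\frac nr=\frac p{1-\kappa}$. H\"older's inequality gives $L_{u,w}(\rn)\hra\Lm$. Since $D(\rn)$ is dense in $L_{u,w}(\rn)$ and $w$ has polynomial growth,
\begin{equation}\label{emb}
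 S(\rn)\hra L_{u,w}(\rn)\hra\Lc .
\end{equation}
Thirdly, by H\"older's inequality on each cube, $\sum_Q\int|fh_Q|$ is at most $\norm{f}{\Lm}$ times the sum in \eqref{atoms}. Take for $f$ the characteristic function of a cube, or a Schwartz function. Then we see that \eqref{atoms} by itself makes $\sum_Qh_Q$ converge, absolutely in $L_1^{\mathrm{loc}}(\rn)$ and in $S'(\rn)$, to one and the same function. So $\Hm\subset L_1^{\mathrm{loc}}(\rn)$ and
\begin{equation}\label{Hoelder}
 \int_{\rn}|fh|\le\norm{f}{\Lm}\,\norm{h}{\Hm}.
\end{equation}
\end{Rem}

\section{Embeddings of weighted Morrey spaces into Lebesgue spaces}\label{S3}

\begin{Def}
Fix $\theta=\frac{1+\kappa}2$, so that $\kappa<\theta<1$. For a cube $Q$ and $x\in\rn$ let $Q_x$ be the smallest cube $\lambda Q$, $\lambda\ge1$, which contains $x$. We put
\[
 v_Q(x)=\big(w(Q)/w(Q_x)\big)^\theta .
\]
\end{Def}

The function $\lambda\mapsto w(\lambda Q)$ is continuous, strictly increasing and unbounded. Hence $v_Q$ is continuous, $0<v_Q\le1$, and $v_Q=1$ on $Q$. For $0<t\le1$ the set $P_t=\{v_Q\ge t\}$ is a cube concentric with $Q$, and
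\begin{equation}\label{level}
 w(P_t)=t^{-1/\theta}w(Q),\qquad v_Q=\int_0^1\chi_{P_t}\di t .
\end{equation}

\begin{Prop}\label{key}
For every cube $Q$ and every $f\in\Lm$,
\begin{equation}\label{key1}
 \int_{\rn}|f|^p\,v_Qw\le\frac{b\,\theta}{\theta-\kappa}\,w(Q)^\kappa\norm{f}{\Lm}^p .
\end{equation}
Furthermore, $v_Qw\in A_p$ and
\begin{equation}\label{key2}
 [v_Qw]_{A_p}\le\frac b{1-\theta}\,[w]_{A_p}.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} By \eqref{level} and \eqref{all},
\[
 \int_{\rn}|f|^p\,v_Qw=\int_0^1\int_{P_t}|f|^pw\di x\di t\le b\,w(Q)^\kappa\norm{f}{\Lm}^p\int_0^1t^{-\kappa/\theta}\di t .
\]
As $\theta>\kappa$, this is \eqref{key1}.

\emph{Step 2.} Let $R$ be any cube and $m=\inf_Rv_Q$. We claim that
\begin{equation}\label{A1w}
 \int_Rv_Qw\le\frac b{1-\theta}\,m\,w(R).
\end{equation}
This is clear if $m=1$. If $m<1$, then $R$ lies in the cube $P=P_m$, and it touches the boundary of $P$ at a point where $v_Q=m$.

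If $R$ does not meet $\frac12P$, then for $x\in R$ we have $Q_x\supset\frac12P$. By \eqref{DC} it follows that $w(Q_x)\ge w(P)/b$, and so $v_Q\le b^\theta m$ on $R$. This gives \eqref{A1w}.

If $R$ meets $\frac12P$, then $\ell(P)\le4\ell(R)$ and hence $w(P)\le b\,w(R)$. Now \eqref{A1w} follows from \eqref{level} and $\theta<1$, because
\[
 \int_Pv_Qw=m\,w(P)+\int_m^1w(P_t)\di t\le m\,w(P)+w(P)\int_m^\infty\Big(\frac tm\Big)^{-1/\theta}\di t=\frac{m\,w(P)}{1-\theta}.
\]

\emph{Step 3.} Since $v_Q\ge m$ on $R$ and $(1-p')(p-1)=-1$,
\[
 \Big(\int_R(v_Qw)^{1-p'}\Big)^{p-1}\le\frac1m\,w^{1-p'}(R)^{p-1}.
\]
Multiplying this by \eqref{A1w} and dividing by $|R|^p$ we obtain \eqref{key2}.
\end{proof}

As $v_Q=1$ on $Q$, the proposition contains \eqref{i3}. In particular $\Lm\hra L_{p,v_Qw}(\rn)$ for every cube $Q$.

\section{The dual space}\label{S4}

The following result is taken from \cite[Section 4]{RS16}; for $w=1$ see \cite{AX12,RT15}. It gives meaning to the last assertion in \eqref{i2}, and we include a full proof.

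\begin{Prop}\label{dual}
The pairing $\int_{\rn}fh$ identifies $\Hm$ isometrically with the dual of $\Lc$. Moreover, $D(\rn)$ is dense in $\Hm$.
\end{Prop}

\begin{proof}
\emph{Step 1.} For $Q\in\cQ$ let $E_Q$ be the space $L_{p,w}(Q)$ with its norm multiplied by $w(Q)^{-\kappa/p}$. Its dual $E_Q'$ is $L_{p',w^{1-p'}}(Q)$ with the norm multiplied by $w(Q)^{\kappa/p}$. By definition, $f\mapsto(f|_Q)_{Q\in\cQ}$ is an isometry of $\Lc$ into the $\ell_\infty$-sum of the spaces $E_Q$. We check that its range lies in the $c_0$-sum.

By density it suffices to consider $f\in D(\rn)$. Then only cubes meeting $K=\operatorname{supp}f$ matter, and
\[
 \norm{f}{E_Q}^p\le c_f\min\big(w(Q)^{1-\kappa},w(Q)^{-\kappa}\big).
\]
Uniformly over these cubes, $w(Q)\to0$ as $\ell(Q)\to0$, by the local integrability of $w$. Also $w(Q)\ge w(4Q)/b\to\infty$ as $\ell(Q)\to\infty$, since $4Q\supset[-\ell(Q),\ell(Q)]^n$ for large $\ell(Q)$. Finally, only finitely many cubes in $\cQ$ of a given size meet $K$. So for each $\varepsilon>0$ we have $\norm{f}{E_Q}\ge\varepsilon$ for only finitely many $Q$.

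\emph{Step 2.} By \eqref{Hoelder}, each $h\in\Hm$ defines a functional of norm at most $\norm{h}{\Hm}$, and this functional determines $h$. Conversely, let $\Lambda$ be a bounded functional on $\Lc$. Extend it by the Hahn--Banach theorem to the $c_0$-sum of the $E_Q$, whose dual is the $\ell_1$-sum of the $E_Q'$. This yields functions $h_Q$ with
\[
 \Lambda(f)=\sum_{Q\in\cQ}\int_Qfh_Q,\qquad\sum_{Q\in\cQ}\norm{h_Q}{E_Q'}=\|\Lambda\| .
\]
The last sum is \eqref{atoms}. Hence $h=\sum_Qh_Q$ represents $\Lambda$, and $\norm{h}{\Hm}\le\|\Lambda\|$.

\emph{Step 3.} Since $w^{1-p'}$ is locally integrable, $D(\rn)\subset\Hm$, and the test functions supported in $Q$ are dense in $E_Q'$. As finite sums $\sum h_Q$ are dense in $\Hm$, so is $D(\rn)$.
\end{proof}

\section{Mapping properties of operators}\label{S5}

\subsection{The main theorem}
We use the classical extrapolation theorem in the following form, cf.\ \cite{Rub84}, \cite{CMP11} and \cite[Theorem 3.1]{Duo11}. Let $1<p_0<\infty$, let $N$ be an increasing function, and let $T$ map $D(\rn)$ to measurable functions. Suppose that
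\begin{equation}\label{hyp}
 \norm{Tf}{L_{p_0,W}(\rn)}\le N([W]_{A_{p_0}})\,\norm{f}{L_{p_0,W}(\rn)},\qquad f\in D(\rn),\ W\in A_{p_0}.
\end{equation}
Then for each $1<q<\infty$ there is an increasing function $N_q$ such that
\begin{equation}\label{RdF}
 \norm{Tf}{L_{q,W}(\rn)}\le N_q([W]_{A_q})\,\norm{f}{L_{q,W}(\rn)},\qquad f\in D(\rn),\ W\in A_q .
\end{equation}

\begin{Thm}\label{main}
Let $T$ satisfy \eqref{hyp}. Assume that $T$ is linear, or that it is real-valued with
\begin{equation}\label{sub}
 T(f_1+f_2)\le Tf_1+Tf_2,\qquad T(-f)=Tf
\end{equation}
almost everywhere for all $f,f_1,f_2\in D(\rn)$. Then the following holds for all $p$, $r$, $\varrho$ and $w$ as in \eqref{par}.
\begin{enumerate}
\item $T$ has a unique continuous extension $T_0$ to $\Lc$, and
\[
 T_0:\Lc\hra\Lc .
\]
\item $T$ has a Lipschitz continuous extension
\[
 \wt T:\Lm\hra\Lm ,
\]
which is linear if $T$ is linear.
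\item If $T$ is linear, then so is $T_0$, and its dual operator satisfies
\[
 T_0':\Hm\hra\Hm .
\]
If in addition $\int_{\rn}(Tf)\,g=\int_{\rn}f\,Tg$ for all $f,g\in D(\rn)$, then $T_0'$ is the unique bounded linear extension of $T$ to $\Hm$.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1.} By \eqref{hyp} we have $T0=0$. Linearity and \eqref{sub} each imply $|Tf_1-Tf_2|\le|T(f_1-f_2)|$ for $f_1,f_2\in D(\rn)$. So, by \eqref{RdF}, for every $W\in A_p$ the operator $T$ extends from $D(\rn)$ to a map of $L_{p,W}(\rn)$ into itself with Lipschitz constant at most $N_p([W]_{A_p})$. This map is linear if $T$ is.

The extensions for two weights $W_1,W_2\in A_p$ agree on their common domain $L_{p,W_1+W_2}(\rn)$. Indeed, $D(\rn)$ is dense in that space, so a single sequence of test functions serves to define both. We denote all these extensions by $\wt T$.

\emph{Step 2.} Let $f_1,f_2\in\Lm$ and $Q\in\cQ$. By Proposition \ref{key}, $f_1$ and $f_2$ belong to $L_{p,v_Qw}(\rn)$ and $v_Qw\in A_p$. Using in turn $v_Q\ge\chi_Q$, Step 1 with \eqref{key2}, and \eqref{key1}, we get
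\begin{equation}\label{chain}
\begin{split}
 \int_Q|\wt Tf_1-\wt Tf_2|^pw&\le\int_{\rn}|\wt Tf_1-\wt Tf_2|^p\,v_Qw\le c_1\int_{\rn}|f_1-f_2|^p\,v_Qw\\
 &\le c_2\,w(Q)^\kappa\norm{f_1-f_2}{\Lm}^p ,
\end{split}
\end{equation}
with constants independent of $Q$, $f_1$ and $f_2$. Since $\wt T0=0$, this proves (2).

\emph{Step 3.} Let $u=-\frac nr>p$. Then $w\in A_u$, so \eqref{RdF} and \eqref{emb} show that $T$ maps $D(\rn)$ into $L_{u,w}(\rn)\subset\Lc$. By continuity, $\wt T$ maps $\Lc$ into itself. Let $T_0$ be its restriction to $\Lc$. It is the only continuous extension of $T$ because $D(\rn)$ is dense. This proves (1).

\emph{Step 4.} Let $T$ be linear. By Proposition \ref{dual}, $T_0'$ is bounded in $\Hm$. Under the additional assumption,
\[
 \int_{\rn}f\,T_0'g=\int_{\rn}(Tf)\,g=\int_{\rn}f\,Tg\qquad\text{for all }f,g\in D(\rn).
\]
Both $T_0'g$ and $Tg$ are locally integrable, so they coincide. Hence $T_0'$ extends $T$, and it is the only bounded linear extension since $D(\rn)$ is dense in $\Hm$. This proves (3).
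\end{proof}

\begin{Rem}
Theorem \ref{main} is \cite[Theorem 6.1]{RS16}, with linearity no longer required in (2); compare \cite{DR18}. If $T$ is given from the outset as a continuous operator in a space $L_{p_0,W}(\rn)$, $W\in A_{p_0}$, then $\wt Tf=Tf$ for all $f\in L_{p_0,W}(\rn)\cap\Lm$. Indeed, truncation and mollification produce test functions converging to $f$ both in $L_{p_0,W}(\rn)$ and in $L_{p,v_Qw}(\rn)$.
\end{Rem}

\subsection{The dependence of the constant on the weight}
In \eqref{hyp} we have followed the usual convention, also adopted in the introduction of \cite{RS16}, that the constant is controlled by $[W]_{A_{p_0}}$. The wording of \cite[Theorem 6.1]{RS16} itself asks only for boundedness for each weight. The following supplement covers this reading too. It is not used in the proof above.

\begin{Prop}
Theorem \ref{main} remains true if $N([W]_{A_{p_0}})$ in \eqref{hyp} is replaced by a finite constant $c_W$ which depends on $W$ in an arbitrary way.
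\end{Prop}

\begin{proof}
\emph{Step 1.} We show that \eqref{RdF} holds for each $W\in A_q$ with some finite constant, by applying the usual proof of extrapolation (cf.\ \cite{CMP11}) to a whole sequence at once. Suppose that it fails for $q$ and $W$. By scaling and duality there are positive multiples $(g_j,f_j)$ of pairs $(|T\varphi_j|,|\varphi_j|)$, $\varphi_j\in D(\rn)$, and functions $h_j\ge0$ such that
\[
 \norm{f_j}{L_{q,W}(\rn)}=\norm{h_j}{L_{q',W^{1-q'}}(\rn)}=2^{-j},\qquad\int_{\rn}g_jh_j>j,\qquad j\ge1 .
\]
By Muckenhoupt's theorem \cite{Muc72}, the Hardy--Littlewood maximal operator $M$ is bounded in these two spaces, with norms at most $A$, say. Put
\[
 F=\sum_{k=0}^\infty(2A)^{-k}M^k\Big(\sum_jf_j\Big),\qquad G=\sum_{k=0}^\infty(2A)^{-k}M^k\Big(\sum_jh_j\Big).
\]
Then $F\ge f_j$, $G\ge h_j$ and $\int FG<\infty$. Moreover $MF\le2AF$ and $MG\le2AG$, so on any cube $F$ and $G$ are at least $(2A)^{-1}$ times their averages. Hence $U=F^{1-p_0}G\in A_{p_0}$. H\"older's inequality for the measure $FG\di x$ and the hypothesis give
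\[
 j<\int g_jG\le\Big(\int g_j^{p_0}U\Big)^{1/p_0}\Big(\int FG\Big)^{1/p_0'}\le c_U\Big(\int f_j^{p_0}U\Big)^{1/p_0}\Big(\int FG\Big)^{1/p_0'}.
\]
The right-hand side is at most $c_U\int FG$ for all $j$, a contradiction.

\emph{Step 2.} In the proof of Theorem \ref{main}, uniformity in the weight was needed only in \eqref{chain}. Suppose that the resulting estimate holds with no constant $c_2$. Then there are $f_j,f_j^*\in\Lm$ and $Q_j\in\cQ$ with
\[
 \int_{Q_j}|\wt Tf_j-\wt Tf_j^*|^pw>4^jw(Q_j)^\kappa\norm{f_j-f_j^*}{\Lm}^p,\qquad j\ge1 .
\]
Let $v=\sum_j2^{-j}w(Q_j)^{-\kappa}v_{Q_j}$. By \eqref{key1}, $\Lm\hra L_{p,vw}(\rn)$; in particular $vw$ is locally integrable. Inequality \eqref{A1w} is preserved under positive linear combinations, so it holds for $v$ with $m=\inf_Rv$. Step 3 of the proof of Proposition \ref{key} then gives $vw\in A_p$. Thus $\wt T$ is Lipschitz continuous in $L_{p,vw}(\rn)$, and
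\[
 2^j\norm{f_j-f_j^*}{\Lm}^p<\int_{\rn}|\wt Tf_j-\wt Tf_j^*|^p\,vw\le c\,\norm{f_j-f_j^*}{\Lm}^p
\]
with $c$ independent of $j$. This is impossible for large $j$.
\end{proof}

\end{document}
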